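\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{eg}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cv}{\mathrm{cv}^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{\bf Approximate Randomization Tests without Combining Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The approximate randomization test of Canay, Romano, and Shaikh (2017) needs only independent and symmetric cluster-level errors. When single clusters do not identify the parameter, they are combined into groups, and the smallest attainable $p$-value is $2^{1-\nu}$, where $\nu$ is the largest number of disjoint identifying groups. This paper finds the corresponding limit for all tests in every linear design. A valid test whose power can approach one exists if and only if $\alpha\ge 2^{1-\kappa}$, where $\kappa$ is the smallest number of clusters whose deletion destroys identification. A sign-change test that combines nothing attains this bound. With $d$ cluster-level regressors in general position, a 5\% test therefore needs $d+5$ clusters instead of $6d$. The key is a tail inequality for every $t$-statistic with a linear numerator and a quadratic variance estimator. Its smallest valid critical value lies between $\Lambda_s$ and $46\Lambda_{2s}$, where $s=\lceil\log_2(1/\alpha)\rceil$ and $\Lambda_m$ is the supremum of the statistic over data with at most $m$ nonzero clusters. With one normal estimate per cluster, the range of the estimates from all minimal identifying groups has coverage at least $1-2^{1-\kappa}$.

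\medskip
\noindent\textbf{Keywords:} Few clusters, randomization tests, symmetric errors, nuisance parameters, self-normalized sums.
\end{abstract}

\section{Introduction}

Many empirical studies rest on a handful of large and dissimilar clusters. The approximate randomization test of Canay, Romano, and Shaikh (2017, CRS) suits these studies because it asks little of the cluster-level errors. In the limit, they need only be independent and symmetric about zero. In exchange, every cluster must identify the parameter by itself, which fails when the regressor of interest is assigned at the cluster level. The usual remedy is to combine clusters into groups. Lau (2025) shows how to choose the groups so as to maximize local asymptotic power.

Combining can be very costly. With six treated and six control clusters, six pairs permit a test at the 5\% level. Now add one continuous cluster-level covariate. Each group then needs three clusters, and no grouping can reject even at the 10\% level. It is natural to ask whether the data or the method is at fault. More generally, what can any test achieve under the conditions of CRS?

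This paper makes three contributions. First, I find the exact threshold for informative inference in every linear design. Let $\kappa$ be the smallest number of clusters whose deletion destroys identification. No valid level-$\alpha$ test has worst-case power above $\alpha2^{\kappa-1}$. As soon as $\alpha\ge2^{1-\kappa}$, a nonrandomized sign-change test that uses no grouping has power tending to one. In the example above, $\kappa$ remains six with up to five generic covariates, so the method is at fault. When $\kappa$ equals the largest number of disjoint identifying groups, combining already attains the threshold.

Second, I bound the worst-case critical value of every linear regression $t$-statistic under symmetric errors from both sides. Up to absolute constants, protecting against all symmetric errors at level $\alpha$ is the same as protecting against arbitrary errors in about $\log_2(1/\alpha)$ clusters. No condition on leverage, moments, or the number of regressors is imposed. This inequality is the main technical result, and it yields the first contribution.

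Third, I give a closed-form procedure for normal errors and one estimate per cluster. It rejects when all minimal identifying groups agree on the sign of the effect. These groups overlap heavily, but their agreement under the null is no more likely than that of $\kappa$ independent estimates.

The paper belongs to the literature on inference with a fixed number of clusters. Cai et al.\ (2023) discuss the implementation of CRS and its identification requirement. Intervals built from subsample estimates under symmetric errors go back to Hartigan (1970), and Halkiewicz (2026) studies sign changes of contrasts in fixed-effect regressions. Bester, Conley, and Hansen (2011) and Canay, Santos, and Shaikh (2021) avoid grouping by imposing homogeneity conditions. Ibragimov and M\"uller (2010, 2016) and Hagemann (2019) treat one- and two-sample problems with normal limits. The closest work for general designs is P\"otscher and Preinerstorfer (2025). Under heteroskedastic normal errors, they give conditions for a size-controlling critical value to exist and compute it numerically. Their conditions involve one observation at a time. Under symmetry alone, the relevant number turns out to be $\lceil\log_2(1/\alpha)\rceil$. Tail bounds under symmetry are classical for location problems (Efron, 1969; Pinelis, 1994), and sign-based confidence regions are available for the full coefficient vector (Coudin and Dufour, 2009; Cs\'aji, Campi, and Weyer, 2015). Maximizing a $p$-value over nuisance parameters is also a standard device (Berger and Boos, 1994; Dufour, 2006). What is new is that this device, with a suitable statistic, attains the threshold for all tests.

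Section \ref{sec:2} describes the model and gives examples. Section \ref{sec:3} bounds the power of valid tests and the tails of $t$-statistics. Section \ref{sec:4} presents the procedures, and Section \ref{sec:5} concludes. Proofs are collected in the appendix.

\section{The model and motivating examples}\label{sec:2}

\subsection{Setup}

There are $q$ clusters, indexed by $j\in\cJ\equiv\{1,\ldots,q\}$. Cluster $j$ supplies a vector
\begin{equation}\label{eq:model}
Y_j=A_j\beta+\eps_j ,
\end{equation}
where the matrix $A_j$ is known and $\beta\in\bR^d$ is unknown. Stack the blocks as $Y=A\beta+\eps\in\bR^N$. After a reparametrization, $A$ has rank $d$. For a given $c\neq0$ and $\alpha\in(0,1)$, the problem is to test
\[
H_0:c'\beta=0\quad\text{vs.}\quad H_1:c'\beta\ne0 .
\]
Other null values are handled by shifting $Y$.

\begin{assu}\label{assu:sym}
The vectors $\eps_1,\ldots,\eps_q$ are independent, and $\eps_j$ has the same distribution as $-\eps_j$ for each $j$.
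\end{assu}

The model has two readings. In finite samples, $Y_j$ and $A_j$ are the outcomes and regressors of cluster $j$. In the framework of CRS, $A_j\beta$ is the part of $\beta$ that cluster $j$ can estimate, and \eqref{eq:model} is the limit of the rescaled within-cluster estimators. Proposition \ref{prop:asy} covers the second reading.

A test is a measurable function $\phi:\bR^N\to[0,1]$. It is \emph{valid} if $\bE[\phi(A\beta+\eps)]\le\alpha$ whenever $c'\beta=0$ and Assumption \ref{assu:sym} holds. For a given error distribution and $\delta>0$, its worst-case power is
\[
\pi(\delta)\equiv\inf\{\bE[\phi(A\beta+\eps)]:|c'\beta|=\delta\}.
\]
The test is \emph{consistent} if $\pi(\delta)\to1$ as $\delta\to\infty$ for every error distribution satisfying Assumption \ref{assu:sym}. In the second reading, $\delta$ is a local parameter.

Let $\bG\equiv\{1,-1\}^q$. For $g\in\bG$, the vector $gy$ has blocks $g_jy_j$. Throughout, $\|\cdot\|$ is the Euclidean norm, $\log$ is the natural logarithm, and
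\[
s\equiv\lceil\log_2(1/\alpha)\rceil,\qquad\text{so that}\qquad 2^{-s}\le\alpha<2^{1-s}.
\]

\subsection{Two ways to count clusters}

A set $S\subseteq\cJ$ \emph{identifies} the parameter if $c'$ lies in the span of the rows of $\{A_j:j\in S\}$. Equivalently, some $w\in\bR^N$ that vanishes outside the blocks in $S$ satisfies $A'w=c$. Define
\begin{align*}
\nu&\equiv\text{the largest number of disjoint identifying sets},\\
\kappa&\equiv\min\{|J|:\cJ\setminus J\text{ does not identify the parameter}\}.
\end{align*}
Deleting fewer than $\nu$ clusters leaves one of the disjoint sets intact, so $\nu\le\kappa$.

With $G$ combined groups, CRS computes an estimate in each group and compares the absolute sum of the estimates with its $2^G$ sign changes. The $p$-value is at least $2^{1-G}$, with equality when all estimates have the same sign. Thus some grouping gives a consistent test if and only if $\alpha\ge2^{1-\nu}$.

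\subsection{Motivating examples}

\begin{eg}[Binary treatment with covariates]\label{eg:binary}
There are $q_1\ge1$ treated and $q_0\ge1$ control clusters, and $Y_j$ is a cluster mean or a before-and-after difference. Let $A_j=(1,D_j,z_j')$, where $D_j$ is the treatment indicator and $z_j$ holds $d-2$ covariates. The target is the coefficient on $D_j$. For almost all values of the covariates, a set identifies it if and only if the set has at least $d$ clusters and contains both types. Hence
\[
\nu=\min\{q_0,q_1,\lfloor q/d\rfloor\},\qquad\kappa=\min\{q_0,q_1,q-d+1\}.
\]
The two agree when there are no covariates. If $q_0=q_1=6$ and $3\le d\le7$, then $\nu\le4$ and $\kappa=6$.
\end{eg}

\begin{eg}[Continuous treatment]\label{eg:cont}
Let each $Y_j$ be a scalar. Suppose the design is in general position, meaning that any $d$ of the rows $A_1,\ldots,A_q,c'$ are linearly independent. Then $\nu=\lfloor q/d\rfloor$ and $\kappa=q-d+1$. At the 5\% level, $\alpha\ge2^{1-\nu}$ requires $q\ge6d$, whereas $\alpha\ge2^{1-\kappa}$ requires $q\ge d+5$.
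\end{eg}

\section{Power and tail bounds}\label{sec:3}

\subsection{A limit on the power of valid tests}

Symmetric errors can imitate a true effect in $m$ clusters with probability $2^{-m}$. This limits every valid test. For $m<\kappa$, let $v_m$ be the largest standard deviation of the least squares estimator of $c'\beta$ after deleting $m$ clusters, computed under $\eps\sim N(0,I_N)$.

\begin{prop}\label{prop:limit}
Let $\phi$ be a valid test and $\delta>0$.
\begin{enumerate}
\item Under Assumption \ref{assu:sym}, $\pi(\delta)\le\alpha2^{\kappa-1}$.
\item If $\eps\sim N(0,I_N)$ and $s<\kappa$, then $\pi(\delta)\le\alpha2^{s-1}+\delta/(2v_s)$.
\end{enumerate}
\end{prop}

Since $\alpha2^{s-1}<1$, the second part says that power near one requires an effect of order at least $v_s$. The proposition uses validity over all symmetric errors, which is the class for which CRS is justified. It does not restrict tests that are valid only under normality.

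\subsection{Tails of $t$-statistics}

Fix $w\in\bR^N$ with $A'w=c$ and a positive semidefinite matrix $B$ with $BA=0$. Define
\begin{equation}\label{eq:T}
T(y)\equiv\frac{|w'y|}{(y'By)^{1/2}},
\end{equation}
with $0/0=0$ and $a/0=\infty$ for $a>0$. This covers ordinary and weighted least squares with classical, sandwich, or jackknife standard errors. Under $H_0$, $T(Y)=T(\eps)$. The smallest valid critical value is
\[
\cv\equiv\inf\{x\ge0:\bP[T(\eps)>x]\le\alpha\text{ for all $\eps$ satisfying Assumption \ref{assu:sym}}\},
\]
where $\inf\emptyset=\infty$. By right continuity, $\cv$ is itself a valid critical value. It will be compared with
\[
\Lambda_m\equiv\sup\{T(v):v\text{ has at most $m$ nonzero blocks}\}\in[0,\infty].
\]
This quantity depends only on $w$ and $B$. When it is finite, $\Lambda_m^2$ is the maximum of $w_J'B_{JJ}^{+}w_J$ over sets $J$ of $m$ clusters, where $+$ denotes the Moore--Penrose inverse.

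\begin{thm}\label{thm:tail}
Let Assumption \ref{assu:sym} hold, and let $m\ge1$ satisfy $\Lambda_m<\infty$. Then
\begin{equation}\label{eq:tail1}
\bP[T(\eps)>(2q+1)\Lambda_m]\le2^{-m}.
\end{equation}
Moreover, for all integers $1\le i\le r\le m$ and all $u,\ell>0$,
\begin{equation}\label{eq:tail2}
\bP\left[T(\eps)>\left(1+u\sqrt{\frac{18\ell}{i(m-r+1)}}\right)\Lambda_m\right]
\le\bP[\Bin(r,\tfrac12)<i]+2e^{-u^2/2}+2^re^{-\ell}.
\end{equation}
\end{thm}

The hypothesis concerns only $m$ clusters at a time, while the conclusion allows errors in all $q$ clusters. The proof has two parts. A determinant inequality splits the numerator into a term dominated by the denominator and a small remainder. A stopping rule then cuts the errors into $r$ groups whose signs can be changed independently, and these changes keep the denominator from being small. The groups depend on the unobserved errors and appear only in the proof.

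\begin{thm}\label{thm:cv}
For every design, every statistic \eqref{eq:T}, and every $\alpha\in(0,1)$,
\[
\Lambda_s\le\cv\le\min\big\{(2q+1)\Lambda_s,\ C_\alpha\Lambda_s,\ 46\Lambda_{2s}\big\},
\]
where $C_\alpha\equiv1+6\log\{2^{s+1}/(\alpha-2^{-s})\}$, and $C_\alpha\equiv\infty$ if $\alpha=2^{-s}$.
\end{thm}

The first upper bound shows that size can be controlled if and only if $\Lambda_s<\infty$. The other two have constants that do not depend on $q$, $N$, or $d$. At the 5\% level, $s=5$ and $C_\alpha<50$. For the one-sample $t$-statistic, $\Lambda_m^2=m(q-1)/(q-m)$ for $m<q$. When $q\ge4s$, the theorem then gives $\cv$ of order $\sqrt{\log(1/\alpha)}$ for $\alpha\le1/2$, the classical order under symmetry.

For large critical values, the worst-case size can be computed exactly.

\begin{cor}\label{cor:size}
Let $k$ be the smallest $m$ with $\Lambda_m=\infty$. For every finite $x\ge(2q+1)\Lambda_{k-1}$, the supremum of $\bP[T(\eps)>x]$ over Assumption \ref{assu:sym} equals $2^{1-k}$.
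\end{cor}

It remains to find a statistic for which $k$ is as large as possible. The \emph{least squares statistic} takes $w=A(A'A)^{-1}c$ and $B=M\equiv I_N-A(A'A)^{-1}A'$.

\begin{lem}\label{lem:ls}
Every statistic \eqref{eq:T} has $\Lambda_\kappa=\infty$. The least squares statistic has $\Lambda_m^2\le v_m^2-v_0^2<\infty$ for all $m<\kappa$.
\end{lem}

\section{Testing without combining clusters}\label{sec:4}

\subsection{Procedure for any significance level}

The upper bounds in Theorem \ref{thm:cv} are usable critical values, but their constants are generous. The following test does not use those constants, and it rejects whenever any valid fixed critical value does.

\begin{algo}\label{algo}\leavevmode
\begin{description}
\item[Step 1:] Choose a statistic $T$ of the form \eqref{eq:T}, such as the least squares statistic, and compute $T(Y)$.
\item[Step 2:] For each $b\in\bR^d$ with $c'b=0$, let
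\[
p(Y,b)\equiv2^{-q}\,\big|\{g\in\bG:T(g(Y-Ab))\ge T(Y)\}\big|.
\]
\item[Step 3:] Let $p(Y)\equiv\max_{b:\,c'b=0}p(Y,b)$, and reject if $p(Y)\le\alpha$.
\end{description}
\end{algo}

With the least squares statistic, the result does not depend on how the clusters are labeled. If each $Y_j$ is an estimate of a common scalar, there is no maximization, and the algorithm is the CRS test with equal weights. The next theorem is the main statistical result.

\begin{thm}\label{thm:main}
Fix a design and $\alpha\in(0,1)$.
\begin{enumerate}
\item For every choice of $T$, Algorithm \ref{algo} is valid, and it rejects whenever $T(Y)>\cv$.
\item The following are equivalent:
\begin{enumerate}
\item $\alpha\ge2^{1-\kappa}$;
\item some valid test is consistent;
\item Algorithm \ref{algo} with the least squares statistic is consistent.
\end{enumerate}
\item If these conditions hold and $\eps\sim N(0,I_N)$, the test in (c) has
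\[
\pi(\delta)\ge1-\big\{1+(2q+1)\sqrt{N-d}\big\}\,v_s/\delta .
\]
\end{enumerate}
\end{thm}

Combining clusters therefore attains the optimal threshold exactly in those designs with $\nu=\kappa$. In all other designs, there are levels at which no grouping can reject and Algorithm \ref{algo} is consistent. Part 3 and Proposition \ref{prop:limit} together identify $v_s$ as the order of the smallest effect that valid tests can detect with high probability. The constants in this comparison depend on $\alpha$, $q$, and $N$, but not otherwise on the design. By part 1, inverting the test gives a confidence set contained in $w'Y\pm\cv(Y'BY)^{1/2}$.

These conclusions carry over to the framework of CRS, in which $q$ is fixed and the clusters grow.

\begin{prop}\label{prop:asy}
Let $B\neq0$. Suppose that $\widehat\gamma_n$ stacks within-cluster estimators with $\sqrt n(\widehat\gamma_n-A\beta_n)\to\eps$ in distribution, where $\eps$ has a density and satisfies Assumption \ref{assu:sym}. If $c'\beta_n=0$, then $\limsup_n\bP[p(\widehat\gamma_n)\le\alpha]\le\alpha$. If $c'\beta_n=\delta/\sqrt n$ and $\cv<\infty$, then
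\[
\liminf_n\bP[p(\widehat\gamma_n)\le\alpha]\ge\bP\big[|\delta+w'\eps|>\cv(\eps'B\eps)^{1/2}\big].
\]
\end{prop}

\begin{re}[Computation and cost]
For given data, each comparison in Step 2 is determined by the signs of quadratic polynomials in $b$. With one nuisance parameter, $p(Y)$ is found by sorting their roots. With several, Step 3 is a global optimization in $d-1$ variables, and a local search does not guarantee validity. The maximization can also make the test conservative. When a grouping with enough groups exists, CRS may be more powerful against nearby alternatives.
\end{re}

\subsection{A closed-form procedure under normality}

Suppose now that each $Y_j$ is a scalar, as in Examples \ref{eg:binary} and \ref{eg:cont}. An identifying set is \emph{minimal} if no proper subset identifies the parameter. The rows of a minimal set $S$ are linearly independent, so there is a unique $w^S$ supported on $S$ with $A'w^S=c$. Let $\widehat\theta_S\equiv(w^S)'Y$.

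\begin{thm}\label{thm:range}
Let $\eps_j\sim N(0,\sigma_j^2)$ be independent, with arbitrary $\sigma_j>0$. Then
\[
\bP\Big[\min_S\widehat\theta_S\le c'\beta\le\max_S\widehat\theta_S\Big]\ge1-2^{1-\kappa},
\]
where $S$ ranges over the minimal identifying sets.
\end{thm}

At its smallest level, CRS rejects when $\nu$ disjoint groups agree in sign. This is the case $K=1$ in Lau (2025). Theorem \ref{thm:range} shows that requiring agreement of all minimal groups lowers the level from $2^{1-\nu}$ to $2^{1-\kappa}$, with nothing to choose or estimate. In a regression on an intercept and distinct doses, for example, the test rejects when the outcomes are monotone in the dose, and seven clusters suffice at the 5\% level. By conditioning, the theorem extends to scale mixtures of normals.

\section{Conclusion}\label{sec:5}

Under the conditions of CRS, the number of clusters that matters is the number that must be deleted to destroy identification. This number gives the exact threshold for consistent testing, and a sign-change test attains it without combining clusters. The worst-case critical value of any $t$-statistic is likewise governed by its behavior on a logarithmic number of clusters.

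Two questions remain open. I do not know whether $\cv\le C\Lambda_s$ holds with an absolute constant $C$, or whether Theorem \ref{thm:range} holds for all symmetric errors.

\appendix
\section{Supplemental lemmas}

Let $x_1,\ldots,x_q$ be vectors in a Euclidean space. Let $L$ be their Gram matrix, with eigenvalues $\lambda_1\ge\cdots\ge\lambda_q\ge0$, and put
\[
\tau_r\equiv\lambda_r+\cdots+\lambda_q,\qquad R(a)\equiv\sum_{j}a_jx_j\quad(a\in\bR^q).
\]
The first lemma uses a bound on elementary symmetric polynomials from the analysis of volume sampling (Deshpande et al., 2006; Guruswami and Sinop, 2012).

\begin{lem}\label{lem:A}
Let $1\le r\le m\le q$, $t\in\bR^q$, and $0\le\Lambda<\infty$. Suppose that $|a't|\le\Lambda\|R(a)\|$ for every $a$ with at most $m$ nonzero entries. Then there is $\widetilde t\in\bR^q$ such that
\[
\|\widetilde t\|^2\le\frac{\Lambda^2\tau_r}{m-r+1}\qquad\text{and}\qquad|a'(t-\widetilde t)|\le\Lambda\|R(a)\|\quad\text{for all }a\in\bR^q.
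\]
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:A}}]
Suppose first that $\operatorname{rank}L<m$. Let $\{x_i:i\in I\}$ be a basis of the span of the vectors, and let $f$ be the linear functional on this span with $f(x_i)=t_i$ for $i\in I$. By hypothesis, $\|f\|\le\Lambda$. Expanding any other $x_j$ in the basis gives a linear relation with at most $m$ nonzero coefficients, so the hypothesis forces $t_j=f(x_j)$. Thus $\widetilde t=0$ works.

Now let $\operatorname{rank}L\ge m$ and put $\rho\equiv\tau_r/(m-r+1)>0$. For every set $J$ of size $m$, the matrix $\Lambda^2L_{JJ}-t_Jt_J'$ is positive semidefinite. Hence
\begin{equation}\label{eq:adj}
t_J'\operatorname{adj}(L_{JJ})\,t_J\le\Lambda^2\det L_{JJ}.
\end{equation}
If $L_{JJ}$ is singular, both sides are zero, because $t_J$ lies in its range. The left side is the coefficient of $z$ in $\det(L_{JJ}+zt_Jt_J')$. The sum of the principal minors of order $m$ of $L+ztt'$ is invariant under orthogonal changes of basis. Summing \eqref{eq:adj} over $J$ and passing to an orthonormal eigenbasis of $L$ therefore gives
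\begin{equation}\label{eq:esym}
\sum_{l=1}^q\widehat t_l^{\,2}\,e_{m-1}(\lambda_{-l})\le\Lambda^2e_m(\lambda).
\end{equation}
Here $\widehat t_l$ is the $l$th coordinate of $t$ in that basis, $e_m$ is the $m$th elementary symmetric polynomial, and $\lambda_{-l}$ omits $\lambda_l$.

Every set of $m$ indices contains at least $m-r+1$ indices that are at least $r$. For any nonincreasing nonnegative sequence $\mu$, it follows that
\[
(m-r+1)\,e_m(\mu)\le e_{m-1}(\mu)\sum_{i\ge r}\mu_i .
\]
The $i$th largest entry of $\lambda_{-l}$ is at most $\lambda_i$, so $e_m(\lambda_{-l})\le\rho\,e_{m-1}(\lambda_{-l})$. Consequently,
\[
0<e_m(\lambda)=\lambda_le_{m-1}(\lambda_{-l})+e_m(\lambda_{-l})\le(\lambda_l+\rho)\,e_{m-1}(\lambda_{-l}).
\]
Combining this with \eqref{eq:esym} gives $t'(L+\rho I)^{-1}t\le\Lambda^2$.

Set $\xi\equiv(L+\rho I)^{-1}t$ and $\widetilde t\equiv\rho\xi$. Then $\xi'L\xi+\rho\|\xi\|^2\le\Lambda^2$, so $\|\widetilde t\|^2\le\rho\Lambda^2$. Finally, $|a'(t-\widetilde t)|=|a'L\xi|\le\Lambda\|R(a)\|$ by the Cauchy--Schwarz inequality.
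\end{proof}

The second lemma is a quantitative form of the observation of Odlyzko (1988) that a subspace of codimension $r$ contains at most a fraction $2^{-r}$ of the sign vectors. Stopping a random sign sum and using the symmetry of what remains is an idea found in Ben-Tal, Nemirovski, and Roos (2002).

\begin{lem}\label{lem:B}
Let $g$ be uniform on $\bG$, $1\le i\le r\le q$, and $h>0$. Then
\[
\bP\big[\|R(g)\|<h\sqrt i\,\big]\le\bP[\Bin(r,\tfrac12)<i]+2^r\exp\{-\tau_r/(18h^2)\}.
\]
If $4qh^2\le\tau_r$, the last term can be omitted.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:B}}]
Read the terms $g_jx_j$ in order and cut them into consecutive groups as follows. Start with $k=0$, $H_0=\{0\}$, and a running sum $X=0$. Add each term to $X$. As soon as $\dist(X,H_k)\ge h$, declare group $k+1$ complete, put $X_{k+1}\equiv X$ and $H_{k+1}\equiv H_k+\operatorname{span}(X_{k+1})$, increase $k$ by one, and reset $X$ to zero. Stop when $r$ groups are complete or the terms run out. Let $E$ be the event that $r$ groups are completed.

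\medskip\noindent\underline{Part 1: The bound on $E$}\par
Changing all the signs in a completed group negates its running sums. It leaves every group and every $H_k$ unchanged. Thus $E$ is a disjoint union of orbits, each with $2^r$ sign vectors. Conditional on an orbit,
\[
R(g)=X_0+\sum_{k=1}^r\eta_kX_k,
\]
where the $X_k$ are fixed, $X_0$ is the sum of the unread terms, and the $\eta_k$ are independent uniform signs.

Let $n_k$ be the unit vector along the component of $X_k$ orthogonal to $H_{k-1}$. The $n_k$ are orthonormal, and $n_k'X_k\ge h$. Moreover, $n_k'R(g)$ equals $\eta_kn_k'X_k$ plus a function of $\eta_{k+1},\ldots,\eta_r$. Reveal the signs in the order $\eta_r,\ldots,\eta_1$. At each step, $|n_k'R(g)|\ge h$ with conditional probability at least $1/2$. The number of such $k$ therefore stochastically dominates $\Bin(r,\frac12)$. If $\|R(g)\|<h\sqrt i$, this number is less than $i$. Hence
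\[
\bP\big[E,\ \|R(g)\|<h\sqrt i\,\big]\le\bP[\Bin(r,\tfrac12)<i].
\]

\medskip\noindent\underline{Part 2: The probability of $E^c$}\par
Let $H$ be the current subspace just before term $j$ is read, and define $D_j\equiv\min\{\dist(x_j,H),2h\}$. This depends only on earlier signs. At that time, $\dist(X,H)<h$. If $\dist(x_j,H)\ge2h$, term $j$ completes a group whatever its sign. In that case $x_j=\pm(X_{k+1}-X)$ is at distance less than $h$ from the new subspace. In every case, the distance from $x_j$ to all later subspaces is at most $D_j$ and strictly less than $2h$.

On $E^c$, all terms are read and the final subspace $H^\star$ has dimension at most $r-1$. By the variational characterization of eigenvalues, $\sum_j\dist(x_j,H^\star)^2\ge\tau_r$. So, on $E^c$,
\begin{equation}\label{eq:fail}
\tau_r\le\sum_{j=1}^qD_j^2\qquad\text{and}\qquad\tau_r<4qh^2 .
\end{equation}
The second inequality proves the last claim of the lemma.

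Let $\psi(y)\equiv1-y^2/(18h^2)$, and consider the process
\[
W\equiv2^{-k}\,\psi\big(\dist(X,H_k)\big)\exp\Big\{\sum_{j\text{ read}}D_j^2/(18h^2)\Big\},
\]
evaluated after each step and frozen at the stopping time. It is positive and starts at one. To see that it is a supermartingale, let $y<h$ be the value of $\dist(X,H_k)$ before step $j$.

If $D_j<2h$, the distance $y'$ after adding the term, and before any reset, satisfies $y'<3h$ and $\bE[y'^2\mid g_1,\ldots,g_{j-1}]=y^2+D_j^2$. Completing a group replaces the factor $\psi(y')$ by $1/2$, which is no larger. The conditional mean of the new factor is thus at most
\[
\psi(y)-D_j^2/(18h^2)\le\psi(y)\exp\{-D_j^2/(18h^2)\}.
\]
If $D_j=2h$, the new factor is $1/2$, and $1/2\le\frac{17}{18}e^{-2/9}\le\psi(y)e^{-2/9}$. This proves the supermartingale property.

On $E^c$, we have $k\le r-1$ and $\psi\ge1/2$, so \eqref{eq:fail} shows that the final value of $W$ is at least $2^{-r}\exp\{\tau_r/(18h^2)\}$. Markov's inequality completes the proof.
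\end{proof}

\section{Proofs of the main results}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:limit}}]
Fix a nonempty $J\subseteq\cJ$ and $\beta$ with $c'\beta=\delta$. Let $a$ have blocks $A_j\beta$ for $j\in J$ and zero otherwise. Let $g$ be uniform on $\bG$ and independent of $\eps$. The errors $ga+\eps$ satisfy Assumption \ref{assu:sym}. Validity at the coefficient vector zero gives
\[
\alpha\ge\bE[\phi(ga+\eps)]\ge2^{-|J|}\big(\bE[\phi(a+\eps)]+\bE[\phi(-a+\eps)]\big).
\]
Let $\Delta$ be the larger of the two total variation distances between $\pm a+\eps$ and $\pm A\beta+\eps$. Then $\pi(\delta)\le\alpha2^{|J|-1}+\Delta$.

For part 1, take $|J|=\kappa$ such that $\cJ\setminus J$ does not identify the parameter. There is then a $\beta$ with $c'\beta=\delta$ and $A_j\beta=0$ for all $j\notin J$. For this choice, $\Delta=0$.

For part 2, take $|J|=s$ attaining $v_s$, and let $A_{-J}$ stack the remaining blocks. The minimum of $\|A_{-J}\beta\|$ subject to $c'\beta=\delta$ is $\delta/v_s$. At the minimizer, $\Delta\le\delta/(\sqrt{2\pi}\,v_s)\le\delta/(2v_s)$.
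\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tail}}]
The errors $\eps$ have the same distribution as $g\eps$, where $g$ is uniform on $\bG$ and independent of $\eps$. It therefore suffices to prove the bounds for $T(gv)$ with $v$ fixed. Write $\Lambda\equiv\Lambda_m$. Then $\Lambda>0$ because $w\neq0$, and $m<q$ because $T(A\beta)=\infty$ when $c'\beta\ne0$.

Let $v^{(j)}$ agree with $v$ in block $j$ and vanish elsewhere. Put $t_j\equiv w'v^{(j)}$ and $x_j\equiv B^{1/2}v^{(j)}$, so that $T(gv)=|g't|/\|R(g)\|$. By the definition of $\Lambda_m$, the hypothesis of Lemma \ref{lem:A} holds. Take $\widetilde t$ from that lemma. For any $\gamma>0$,
\begin{equation}\label{eq:imp}
T(gv)>(1+\gamma)\Lambda\quad\Longrightarrow\quad\gamma\Lambda\|R(g)\|<|g'\widetilde t\,|.
\end{equation}
If $\tau_r=0$, then $\widetilde t=0$ and the event is empty. So assume $\tau_r>0$.

For \eqref{eq:tail1}, take $r=m$, $\gamma=2q$, and $h^2=\tau_m/(4q)$. Then $|g'\widetilde t\,|\le\Lambda\sqrt{q\tau_m}=2q\Lambda h$, so \eqref{eq:imp} gives $\|R(g)\|<h$. By the last claim of Lemma \ref{lem:B} with $i=1$, this has probability at most $2^{-m}$.

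For \eqref{eq:tail2}, take $\gamma=u\sqrt{18\ell/\{i(m-r+1)\}}$ and $h^2=\tau_r/(18\ell)$. By Hoeffding's inequality, outside an event of probability at most $2e^{-u^2/2}$,
\[
|g'\widetilde t\,|\le u\Lambda\sqrt{\tau_r/(m-r+1)}=\gamma\Lambda h\sqrt i .
\]
Then \eqref{eq:imp} gives $\|R(g)\|<h\sqrt i$, and Lemma \ref{lem:B} finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cv}}]
If $x<\Lambda_s$, some $v$ with at most $s$ nonzero blocks has $T(v)>x$. With $g$ uniform, the errors $gv$ satisfy Assumption \ref{assu:sym} and equal $\pm v$ with probability at least $2^{1-s}>\alpha$. Hence $\cv\ge\Lambda_s$.

Each upper bound is trivial when it is infinite. The first is \eqref{eq:tail1} with $m=s$.

For the second, put $\eta\equiv\alpha-2^{-s}>0$. Apply \eqref{eq:tail2} with $i=1$, $r=m=s$, $u^2=2\log(4/\eta)$, and $\ell=\log(2^{s+1}/\eta)$. The right side is $2^{-s}+\eta=\alpha$, and $u\sqrt{18\ell}\le6\ell$.

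For the third, apply \eqref{eq:tail2} with
\[
m=2s,\quad r=s+\lceil s/2\rceil,\quad i=\lceil s/20\rceil,\quad u^2=2(s+3)\log2,\quad\ell=(r+s+2)\log2 .
\]
The last two terms on the right side each equal $2^{-s-2}$. If $s\le20$, the binomial term is $2^{-r}\le2^{-s-1}$. If $s>20$, Markov's inequality applied to $16^{-\Bin(r,1/2)}$ bounds it by
\[
16^{\,i-1}(17/32)^r\le2^{0.2s}\,2^{-1.35s}\le2^{-s-1}.
\]
The total is at most $2^{-s}\le\alpha$. Finally, $s+3\le23i$ and $r+s+2\le5(s+1)/2\le5(m-r+1)$. Therefore
\[
\frac{18u^2\ell}{i(m-r+1)}\le36(\log2)^2\cdot23\cdot5<45^2 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:size}}]
Since $\Lambda_k=\infty$, some $v$ with at most $k$ nonzero blocks has $T(v)>x$. The errors $gv$ give the lower bound $2^{1-k}$. The upper bound is trivial if $k=1$, and otherwise it is \eqref{eq:tail1} with $m=k-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:ls}}]
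By the definition of $\kappa$, there is a $\beta$ with $c'\beta\ne0$ such that $A\beta$ has at most $\kappa$ nonzero blocks. Since $T(A\beta)=\infty$, the first claim follows.

Now let $|J|=m<\kappa$, and let $\bar w$ be the least squares weights after deleting $J$, extended by zeros. Then $A'(w-\bar w)=0$, and $w$ lies in the column space of $A$. Hence $\|w-\bar w\|^2=\|\bar w\|^2-\|w\|^2\le v_m^2-v_0^2$. For $v$ supported on $J$,
\[
|w'v|=|(w-\bar w)'v|=|(w-\bar w)'Mv|\le(v_m^2-v_0^2)^{1/2}\|Mv\| .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Define $p_0(v)\equiv2^{-q}|\{g\in\bG:T(gv)\ge T(v)\}|$. For any $v$, at most a fraction $\alpha$ of the $g\in\bG$ satisfy $p_0(gv)\le\alpha$. Hence $\bP[p_0(\eps)\le\alpha]\le\alpha$ under Assumption \ref{assu:sym}. Under $H_0$, $p(Y)\ge p(Y,\beta)=p_0(\eps)$, which proves validity.

Next, let $T(y)>\cv$ and fix $b$ with $c'b=0$. With $g$ uniform, the vector $g(y-Ab)$ satisfies Assumption \ref{assu:sym}. So $T(g(y-Ab))>\cv$ for at most a fraction $\alpha$ of the signs, and $p(y,b)\le\alpha$. Since $b$ is arbitrary, $p(y)\le\alpha$. This proves part 1.

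In part 2, (c) implies (b) by part 1, and (b) implies (a) by Proposition \ref{prop:limit}. Condition (a) is equivalent to $s<\kappa$. Under it, Theorem \ref{thm:cv} and Lemma \ref{lem:ls} give $\cv\le(2q+1)v_s<\infty$ for the least squares statistic. If the test does not reject, then $T(Y)\le\cv$, and so
\[
|c'\beta|\le|w'\eps|+(2q+1)v_s\|M\eps\| .
\]
The right side is finite and does not depend on $\beta$, which proves (c). If $\eps\sim N(0,I_N)$, its mean is at most $v_0+(2q+1)v_s\sqrt{N-d}$. Part 3 follows from $v_0\le v_s$ and Markov's inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:asy}}]
Write $\eps_n\equiv\sqrt n(\widehat\gamma_n-A\beta_n)$. If $c'\beta_n=0$, scale invariance gives $p(\widehat\gamma_n)\ge p_0(\eps_n)$, with $p_0$ as in the previous proof. Outside a closed null set of $v$, all the denominators $(gv)'B(gv)$ are positive. There, each comparison in $p_0(v)$ is decided by the sign of the polynomial
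\[
(w'gv)^2\,v'Bv-(w'v)^2\,(gv)'B(gv).
\]
This polynomial is either identically zero or nonzero almost everywhere. Thus $p_0$ is locally constant almost everywhere, and $\bP[p_0(\eps_n)\le\alpha]\to\bP[p_0(\eps)\le\alpha]\le\alpha$.

Under the local alternative, the test rejects when $|\delta+w'\eps_n|>\cv(\eps_n'B\eps_n)^{1/2}$. This inequality defines an open set, so the portmanteau lemma gives the second claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:range}}]
I use the geometric Brascamp--Lieb inequality of Ball (1989) in its Gaussian form. Let $u_l\in\bR^k$ be finitely many unit vectors and $a_l>0$, with $\sum_la_lu_lu_l'=I_k$. If $Z\sim N(0,I_k)$, then for all Borel sets $F_l\subseteq\bR$,
\begin{equation}\label{eq:BL}
\bP[u_l'Z\in F_l\text{ for all }l]\le\prod_l\bP[u_l'Z\in F_l]^{a_l}.
\end{equation}

Dividing $Y_j$ and $A_j$ by $\sigma_j$ changes neither the minimal sets nor their estimates. So assume $\eps\sim N(0,I_q)$. By symmetry, it suffices to show that $(w^S)'\eps>0$ for all minimal $S$ with probability at most $2^{-\kappa}$.

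The subspace $\mathcal W\equiv\{w\in\bR^q:A'w\in\operatorname{span}(c)\}$ has dimension $k\equiv q-d+1$. Let the rows of the $k\times q$ matrix $U$ be an orthonormal basis of $\mathcal W$, and let $U_I$ denote its columns in $I$. Put $Z\equiv U\eps\sim N(0,I_k)$, and define $e\in\bR^k$ by $A'U'z=(e'z)c$ for all $z$. For $|I|=k-1$, define $n_I\in\bR^k$ by $n_I'z=\det(U_I,z)$. The Cauchy--Binet formula gives
\[
1+\|z\|^2=\det(UU'+zz')=1+\sum_I(n_I'z)^2,
\]
so $\sum_In_In_I'=I_k$. A closely related second-moment identity for volume sampling appears in Derezi\'nski and Warmuth (2018).

Let $\mathcal I\equiv\{I:e'n_I\neq0\}$. For $I\in\mathcal I$, the vector $w\equiv U'n_I/(e'n_I)$ satisfies $A'w=c$ and vanishes on $I$. Since $U_I$ has rank $k-1$, every element of $\mathcal W$ that vanishes on $I$ is a multiple of $w$. The support $S$ of $w$ is therefore a minimal identifying set, and $(w^S)'\eps=n_I'Z/(e'n_I)$. Apply \eqref{eq:BL} to the nonzero $n_I$, normalized, with weights $\|n_I\|^2$. Use a half-line for each $I\in\mathcal I$ and the whole line otherwise. The probability in question is then at most $2^{-V}$, where $V\equiv\sum_{I\in\mathcal I}\|n_I\|^2$.

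It remains to show that $V\ge\kappa$. Since $\|n_I\|^2=\|U'n_I\|^2=\sum_{j\notin I}\det(U_{I\cup\{j\}})^2$,
\[
V=\sum_{|J|=k}\det(U_J)^2\,\big|\{j\in J:\det(U_{J\setminus\{j\}},e)\ne0\}\big| .
\]
Suppose $\det U_J\neq0$. By Cramer's rule, the set $F$ counted on the right indexes the nonzero coefficients of $e$ in the basis $U_J$. If $U'z$ vanishes on $F$, then $e'z=0$, and so $A'U'z=0$. Thus $\cJ\setminus F$ does not identify the parameter, and $|F|\ge\kappa$. Finally, $\sum_J\det(U_J)^2=\det(UU')=1$. Hence $V\ge\kappa$.
\end{proof}

\end{document}
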